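\documentclass[notitlepage,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}

\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\dd}{{\rm d}}
\newcommand{\rH}{r_{\rm H}}
\newcommand{\thin}{\theta_{\rm in}}
\newcommand{\thout}{\theta_{\rm out}}
\newcommand{\pf}{\noindent\emph{Proof:} }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Classification of the shockwave dynamics in effective loop quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effective dust collapse in loop quantum gravity can be continued past shell-crossing singularities by weak solutions, whose behavior depends on the integral form chosen for the equation of motion. This dependence was known for one discrete family, with approximate black hole lifetimes $\propto M^{n+2}$, $n=0,1,\dots$. We determine all time-independent conservation laws of the marginally bound model. They are labelled by a positive function of the mass, and for each of them we find the exact entropy shock of a homogeneous star, which also bounds the evolution of inhomogeneous stars. The lifetime is always finite and has a sharp lower bound, asymptotic to $4GM/3$. Every regularly varying lifetime law of index greater than one occurs. We then show that the whole ambiguity is classical: the speed of low-curvature shocks determines the integral form, and requiring a continuous induced metric on collapsing classical shocks leaves only the form with lifetime $8\pi G^2M^2/(3\gamma\sqrt{\Delta})$.
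\end{abstract}

\maketitle

\section{Introduction}

How a black hole ends is one of the questions that a quantum theory of gravity should answer. In effective models built on loop quantum cosmology \cite{APS}, a collapsing dust star does not reach the central singularity, and bounces at planckian density \cite{KSW,HKSW1,HKSW2,LMYZ,GLSW}. We consider the marginally bound model of \cite{KSW,HKSW1,HKSW2}, which uses the $\bar\mu$ scheme in the dust-time and areal gauges. In this model, continuous density profiles of compact support develop shell-crossing singularities (SCS), at the latest shortly after the bounce \cite{FHW}.

One way to continue the evolution is to write the equation of motion in Painlev\'e-Gullstrand (PG) coordinates as a conservation law and to pass to weak solutions, as Nolan did in general relativity \cite{Nolan}. The SCS then becomes a shockwave. In the effective theory the shock travels outward and reaches the outer horizon after a time proportional to $M^2$, where $M$ is the mass of the star \cite{HKSW1,HKSW2,CFW}.

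Conservation laws with the same smooth solutions can, however, have different shocks. Classically, one can use an arbitrary function of the mass to build the conserved density \cite{Nolan,HM}. For the effective theory, Fazzini \cite{Fazzini} constructed a family of conservation laws labelled by an integer $n\geq0$, and obtained lifetimes $\propto M^{n+2}$ from a late-time approximation of the shock velocity. That work left several questions open. It did not determine the other integral forms. Its approximations do not cover $n<0$, where shorter lifetimes were anticipated. It raised the possibility that slow shocks let the exterior vacuum turn into a white hole. Finally, it gave no criterion for choosing among the forms.

Later work has concentrated on the geometry of the shock. Husain and Mehmood \cite{HM} showed that only one classical shock speed gives a continuous induced metric. Liu and Qu \cite{LQ} imposed this continuity in the effective theory, using a balance law with a source term. Fazzini and Mehmood \cite{FM} pointed out that such shocks can be superluminal and argued for Israel-type junction conditions, which are studied in \cite{SZ,BF}. To our knowledge, neither the full set of effective conservation laws nor the set of lifetimes that they predict has been determined.

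Here we answer the four questions above. Section~\ref{sec:class} shows that the integral forms correspond to positive weights $w$ depending on the mass alone. Section~\ref{sec:exact} gives the shock of a homogeneous star exactly, for every weight, and proves that it satisfies the entropy condition. Section~\ref{sec:general} transfers the result to inhomogeneous stars. Section~\ref{sec:life} gives sharp bounds on the lifetime, solves the family of \cite{Fazzini} for all real $n$, and constructs weights with prescribed lifetimes. Section~\ref{sec:select} shows that the classical limit of the shock law fixes the weight. The general tools are standard: the equal-area rule \cite{Whitham}, Kruzhkov's theory of entropy solutions \cite{Kruzhkov,Dafermos}, and regular variation \cite{BGT}.

\section{The complete class of equations of motion}\label{sec:class}

Let $\ell=\gamma\sqrt\Delta$, where $\gamma$ is the Barbero-Immirzi parameter and $\Delta$ is the area gap. We replace the angular connection component $b$ by $\theta=-\sqrt\Delta\,b/r\in(0,\pi)$. The effective equation of \cite{HKSW2} becomes
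\begin{equation}
\frac{2r^2}{\ell}\,\partial_t\theta=\partial_r\mu~,\qquad \mu(r,\theta)=\frac{r^3}{\ell^2}\sin^2\theta~.
\label{pde}
\end{equation}
Here $\mu=2Gm$, with $m$ the mass inside the areal radius $r$, and the dust density is $\rho=\partial_r\mu/(8\pi Gr^2)$. The metric is
\begin{equation}
\dd s^2=-\dd t^2+(\dd r-\lambda\,\dd t)^2+r^2\dd\Omega^2~,\qquad \lambda=-\frac{r}{2\ell}\sin2\theta~.
\label{metric}
\end{equation}
For smooth fields, \eqref{pde} is equivalent to
\begin{equation}
\partial_t\theta+\lambda\,\partial_r\theta=\frac{3}{2\ell}\sin^2\theta~.
\label{quasi}
\end{equation}
The characteristics are the dust shells. They carry a constant $\mu$, and they collapse for $\theta<\pi/2$ and expand for $\theta>\pi/2$. The speed $|\lambda|$ of the shell $\mu$ at radius $r$, and the time it takes to travel between its bounce and that radius, are
\begin{equation}
u(\mu,r)=\sqrt{\frac{\mu}{r}\Big(1-\frac{\ell^2\mu}{r^3}\Big)}~,\qquad
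\tau(\mu,r)=\frac23\sqrt{\frac{r^3}{\mu}-\ell^2}~.
\end{equation}
Direct differentiation gives
\begin{equation}
\partial_r\tau=\frac1u~,\qquad \frac ru=\frac32\,\tau+\frac{2\ell^2}{3\tau}~.
\label{ident}
\end{equation}

Following \cite{Fazzini}, we look for equations
\begin{equation}
\partial_t\big[v(r,\theta)\big]+\partial_r\big[f(r,\theta)\big]=0
\label{claw}
\end{equation}
in which $\theta$ can be recovered from $v$. Precisely, an \emph{integral form} is a pair of smooth functions $v,f$ on $(0,\infty)\times(0,\pi)$, with $v_\theta>0$, such that \eqref{claw} holds for every local smooth solution of \eqref{pde}. Subscripts on $v$, $f$ and $\mu$ denote partial derivatives in the variables $(r,\theta)$.

\begin{theorem}\label{th:class}
The integral forms are exactly the pairs
\begin{equation}
v=\frac{2r^2}{\ell}\int_{\pi/2}^{\theta}w\big(\mu(r,\theta')\big)\,\dd\theta'+v_0(r)~,\qquad f=-W(\mu)~,
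\label{vf}
\end{equation}
where $w$ is a smooth positive function on $(0,\infty)$, $W'=w$, and $v_0$ is any smooth function.
\end{theorem}

\pf By the method of characteristics, a local solution of \eqref{quasi} can take any values of $\theta$ and $\partial_r\theta$ at a given point. Eliminating $\partial_t\theta$ from \eqref{claw}, we see that \eqref{claw} holds on all solutions if and only if
\begin{equation}
f_\theta=\lambda\,v_\theta~,\qquad f_r=-\frac{3}{2\ell}\sin^2\theta\;v_\theta~.
\label{cond}
\end{equation}
Put $\omega=\ell v_\theta/(2r^2)$. Since $\mu_\theta=-2r^2\lambda/\ell$ and $\mu_r=3r^2\sin^2\theta/\ell^2$, the two conditions read $\dd f=-\omega\,\dd\mu$. Now $(\mu,\theta)$ are global coordinates, again with range $(0,\infty)\times(0,\pi)$. Hence $f=-W(\mu)$ for some function $W$, and $\omega=W'(\mu)>0$. Integrating $v_\theta$ gives \eqref{vf}. Conversely, \eqref{vf} satisfies \eqref{cond}. $\Box$

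\medskip
We call $w$ the \emph{weight}. No condition is imposed on it at $0$ or $\infty$. Neither $v_0$ nor a constant factor in $w$ affects \eqref{claw}, and we set $v_0=0$. The model of \cite{HKSW2} has $w=1$, and the family of \cite{Fazzini} has $w=\mu^{n/2}$. Changing the integration variable in \eqref{vf} gives
\begin{equation}
v={\rm sgn}\Big(\theta-\frac\pi2\Big)\int_{\mu}^{r^3/\ell^2}\frac{w(\nu)}{u(\nu,r)}\,\dd\nu~.
\label{vmu}
\end{equation}

Once the weight is fixed, weak solutions are selected by the entropy condition. Let $\hat f(r,V)$ be the flux as a function of $V=v(r,\theta)$, so that $\partial_V\hat f=\lambda$. An \emph{entropy solution} on $t\geq t_0$, $r>0$ is a function $\theta$ that stays away from $0$ and $\pi$ on compact sets, is continuous in $t$ with values in $L^1_{\rm loc}$, and satisfies Kruzhkov's entropy inequalities for $\partial_tV+\partial_r\hat f=0$. These inequalities are local, and on each compact set $\hat f$ may be extended smoothly beyond the values attained. We use three standard facts \cite{Kruzhkov,Dafermos}.

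\begin{itemize}
\item[(K1)] A bounded piecewise smooth solution satisfies the entropy inequalities if its jumps obey the Rankine-Hugoniot and Oleinik conditions. For a jump at $r=L(t)$ with inner value $\theta_-$ larger than the outer value $\theta_+$, these are
\begin{equation}
\dot L=\frac{f_--f_+}{v_--v_+}~,\qquad
J(\theta):=\int_\theta^{\theta_-}(\lambda-\dot L)\,v_\theta\,\dd\theta'\geq0\quad\text{for }\theta_+\leq\theta\leq\theta_-~.
\label{RH}
\end{equation}
\item[(K2)] Two entropy solutions on an open set satisfy, in distributions and with $[x]_+=\max(x,0)$,
\begin{equation}
\partial_t[V-\tilde V]_++\partial_r\big[\mathbf 1_{V>\tilde V}\,(f-\tilde f)\big]\leq0~.
\label{kato}
\end{equation}
\item[(K3)] If a flux is smooth on $\mathbb R^2$, has bounded derivatives of all orders and vanishes outside a bounded interval of $r$, then bounded initial data have a global entropy solution, bounded on finite time intervals.
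\end{itemize}

\begin{lemma}\label{lem:comp}
Fix a weight. If two entropy solutions satisfy $\theta\leq\tilde\theta$ at $t_0$, they do so at all later times. In particular, an entropy solution is determined by its initial data.
\end{lemma}

\pf Since $|\lambda|\leq r/2\ell$, we have $|f-\tilde f|\leq(r/2\ell)|V-\tilde V|$. Integrate \eqref{kato} over
\begin{equation}
\mathcal D=\big\{t_0\leq t\leq t_1~,\ r_1e^{(t-t_0)/2\ell}\leq r\leq r_2e^{-(t-t_0)/2\ell}\big\}~.
\label{cone}
\end{equation}
Nothing flows in through the sides, so $\int[V-\tilde V]_+\dd r$ cannot increase. These domains exhaust $t\geq t_0$, $r>0$. $\Box$

\section{The exact shockwave after the bounce}\label{sec:exact}

Consider a homogeneous star with Schwarzschild radius $R_S=2GM$ that bounces at $t=0$. The Friedmann interior and the static collapsing exterior are the solutions
\begin{equation}
\thin(t)=\frac\pi2+\arctan\frac{3t}{2\ell}~,\qquad
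\thout(r)=\arcsin\sqrt{\frac{\ell^2R_S}{r^3}}\quad(r\geq r_b)~,
\end{equation}
where $r_b=(\ell^2R_S)^{1/3}$. The interior mass function is $\mu_-(t,r)=r^3/(\ell^2+\frac94t^2)$, so $\tau(\mu_-,r)=|t|$. For $t\leq0$ the two solutions join continuously at
\begin{equation}
L(t)=R_S^{1/3}\big(\ell^2+\tfrac94t^2\big)^{1/3}~.
\label{surface}
\end{equation}
To continue this curve, define for $t\geq0$ and $r\geq r_b$
\begin{equation}
E(t,r)=\int_0^{R_S}w(\nu)\,\big[t-\tau(\nu,r)\big]_+\dd\nu-2\int_{R_S}^{r^3/\ell^2}w(\nu)\,\tau(\nu,r)\,\dd\nu~.
\label{E}
\end{equation}
The first integrand vanishes for $\nu<\mu_-$, so $E$ is finite for every weight. The equation $E=0$ is an equal-area rule \cite{Whitham} in the plane of shell masses and bounce times, with areas weighted by $w$.

\begin{theorem}\label{th:exact}
For every weight, the equation $E(t,L(t))=0$ defines an increasing $C^1$ bijection $L:(0,\infty)\to(r_b,\infty)$, with $t>\tau(R_S,L(t))$. With $L$ given by \eqref{surface} for $t\leq0$, the function
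\begin{equation}
\Theta(t,r)=\begin{cases}\thin(t)~,& r<L(t)~,\\ \thout(r)~,& r>L(t)\end{cases}
\end{equation}
is the entropy solution of the homogeneous star.
\end{theorem}

\pf Fix $r>r_b$. The function $E(\cdot,r)$ is negative for $t\leq\tau(R_S,r)$ and then increases strictly to $+\infty$. It therefore has exactly one zero, which lies above $\tau(R_S,r)$. For $t>\tau(R_S,r)$ we have $\mu_-<R_S$. The integrands in \eqref{E} vanish at the moving endpoints $\mu_-$ and $r^3/\ell^2$, so \eqref{ident} and \eqref{vmu} give
\begin{align}
\partial_tE&=W(R_S)-W(\mu_-)=f_--f_+>0~,\label{Et}\\
-\partial_rE&=\int_{\mu_-}^{R_S}\frac wu\,\dd\nu+2\int_{R_S}^{r^3/\ell^2}\frac wu\,\dd\nu=v_--v_+>0~.\label{Er}
\end{align}
Here $-$ and $+$ refer to $\thin$ and $\thout$. The zero is thus a $C^1$ function of $r$ with positive derivative. It diverges as $r\to\infty$, because $\tau(R_S,r)$ does. It tends to $0$ as $r\to r_b$, because $E(t,r_b)>0$ for every $t>0$. Its inverse $L$ satisfies $\dot L=-\partial_tE/\partial_rE$, which is the Rankine-Hugoniot condition.

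Next we show that the interior dust, whose velocity is $\lambda_-=u(\mu_-,L)$, overtakes the shock. Insert the second identity of \eqref{ident} into \eqref{Er} and into $L/\lambda_-$, and use $\tau(\mu_-,L)=t$. This gives
\begin{equation}
L\Big[(v_--v_+)-\frac{f_--f_+}{\lambda_-}\Big]
=-\frac32E+\frac{2\ell^2}{3}\bigg[\int_{\mu_-}^{R_S}w\Big(\frac1\tau-\frac1t\Big)\dd\nu+2\int_{R_S}^{L^3/\ell^2}\frac w\tau\,\dd\nu\bigg]~.
\end{equation}
On the shock $E=0$, and $\tau<t$ for $\nu>\mu_-$. The right side is positive, so $0<\dot L<\lambda_-$.

By \eqref{metric}, the set of angles with $\lambda>\dot L$ is an interval inside $(\pi/2,\pi)$. It contains $\theta_-$, while $\theta_+<\pi/2$. Hence $J'=-(\lambda-\dot L)v_\theta$ is first positive and then negative on $[\theta_+,\theta_-]$. Since $J$ vanishes at both ends, $J\geq0$, and \eqref{RH} holds.

By (K1), the entropy inequalities hold away from the point $(0,r_b)$. They also hold across it: $\Theta$ is bounded, so cutting off a test function within a distance $\epsilon$ of that point produces an error $O(\epsilon)$. Uniqueness follows from Lemma~\ref{lem:comp}. $\Box$

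\medskip
For $w=1$ the integrals are elementary, and the shock trajectory is
\begin{equation}
\frac{3\ell R_S\,t}{2L^3}=\thin(t)-\thout(L)-\frac12\sin2\thout(L)~.
\label{closed}
\end{equation}

A sphere is future trapped when $\lambda<-1$. The horizons of the exterior are the positive roots of $r^4-R_Sr^3+\ell^2R_S^2=0$. Whenever we discuss horizons we assume $R_S>R_c=16\ell/(3\sqrt3)$. There are then two roots, and the outer one satisfies $\frac34R_S<\rH<R_S$ and $\rH=R_S[1+O(\ell^2/R_S^2)]$. We write
\begin{equation}
X=\frac{\rH^3}{\ell^2}>4R_S~,\qquad T_{\min}=\tau(R_S,\rH)=\frac{2\rH^2}{3R_S}~,
\label{Tmin}
\end{equation}
where the last equality uses the horizon equation. As in \cite{Fazzini}, the \emph{lifetime} $T_w$ is the time from the bounce until the shock reaches $\rH$. By Theorem~\ref{th:exact}, it is the unique solution of
\begin{equation}
\int_0^{R_S}w(\nu)\,\big[T_w-\tau(\nu,\rH)\big]_+\dd\nu=2\int_{R_S}^{X}w(\nu)\,\tau(\nu,\rH)\,\dd\nu~.
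\label{life}
\end{equation}

\section{Weak solutions for general stellar profiles}\label{sec:general}

An exactly homogeneous star has no physical SCS, and can be continued without a shock in other coordinates \cite{FRS,GLSW}. It is therefore important that $\Theta$ also controls the profiles that do form SCS.

By a \emph{star} we mean data $\theta_0\leq\pi/2$ at time $t_0$ whose mass function $\mu_0$ is continuous and nondecreasing, equals $R_S$ for $r\geq r_0$, and satisfies $\liminf_{r\to0}\mu_0/r^3>0$. The density need not be monotonic. The shell initially at $r$ would bounce at $\alpha(r)=t_0+\tau(\mu_0(r),r)$. Let $\alpha_1$ and $\alpha_2$ be the infimum and supremum of $\alpha$ on $(0,r_0]$. Both are finite and independent of $w$.

\begin{theorem}\label{th:stars}
For every weight and every star there is a unique global entropy solution. Its mass function is nondecreasing in $r$, and
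\begin{equation}
\Theta(t-\alpha_2,r)\leq\theta(t,r)\leq\Theta(t-\alpha_1,r)~.
\label{sandwich}
\end{equation}
Let $t_*$ be the supremum of the times at which future trapped spheres occupy a set of radii of positive measure. Then $t_*\leq\alpha_2+T_w$. If $\alpha_2-\alpha_1<T_w+T_{\min}$, then also $t_*\geq\alpha_1+T_w$.
\end{theorem}

\pf At $t_0$, the function $\Theta(t-\alpha_i,r)$ is at most $\pi/2$ and has mass function $\min(R_S,r^3/a_i)$, where $a_i=\ell^2+\frac94(\alpha_i-t_0)^2$. By definition, $r^3/a_2\leq\mu_0\leq r^3/a_1$ for $r\leq r_0$, and $\mu_0=R_S\leq r^3/a_1$ for $r\geq r_0$. Hence \eqref{sandwich} holds at $t_0$.

For existence, fix a domain \eqref{cone}. On $[t_0,t_1]\times[r_1,r_2]$ both bounds in \eqref{sandwich} lie in some interval $[\epsilon,\pi-\epsilon]$. Take smooth cutoffs $\chi_0(r)$ and $\chi(r,V)$ with values in $[0,1]$, compactly supported in the domain of $\hat f$, and equal to $1$ near $r_1\leq r\leq r_2$, $\epsilon\leq\theta\leq\pi-\epsilon$. Replace $\hat f$ by
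\begin{equation}
\chi_0(r)\hat f(r,0)+\int_0^V\chi(r,V')\,\partial_V\hat f(r,V')\,\dd V'~.
\end{equation}
This flux satisfies (K3), and its characteristic speeds are still bounded by $r/2\ell$. Solve the modified equation with the given data on $[r_1,r_2]$ and $V=0$ elsewhere. The two bounds in \eqref{sandwich} also solve it in $\mathcal D$, so the proof of Lemma~\ref{lem:comp} places the solution between them there. It thus solves the original equation in $\mathcal D$. By uniqueness in each domain, these solutions patch to a global one satisfying \eqref{sandwich}.

To prove that $\mu$ is monotonic, fix $a>0$ and let $\theta_a(r)=\arcsin\sqrt{\ell^2\mu_0(a)/r^3}$. This is a static solution on $r>a$, and $\theta_a\leq\theta_0$ there. The flux in \eqref{kato} for the pair $(\theta_a,\theta)$ is
\begin{equation}
\mathbf 1_{\theta<\theta_a}\big[W(\mu)-W(\mu_0(a))\big]\leq0~,
\end{equation}
since $\theta<\theta_a<\pi/2$ implies $\mu<\mu_0(a)$. We may therefore replace the left side of \eqref{cone} by any line $r={\rm const}>a$, and conclude that $\theta\geq\theta_a$ for $r>a$. Letting $a\uparrow r$ through rational values gives $\theta(t_0+h,\cdot)\geq\theta_0$ for all $h>0$. Lemma~\ref{lem:comp} then gives $\theta(t+h,\cdot)\geq\theta(t,\cdot)$, so $\partial_rW(\mu)=\partial_tV\geq0$. Since $\mu=R_S$ at large $r$ by \eqref{sandwich}, we also have $\mu\leq R_S$.

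Now let $t>\alpha_2+T_w$. For $r<L(t-\alpha_2)$, \eqref{sandwich} gives $\theta>\pi/2$, so $\lambda>0$. Larger radii exceed $\rH$. There $u(\mu,r)\leq u(R_S,r)<1$, because $u$ increases with $\mu$ for $\mu\leq r^3/2\ell^2$ and $X>4R_S$. No sphere is future trapped.

Finally, for $\alpha_2-T_{\min}<t<\alpha_1+T_w$ both radii $L(t-\alpha_i)$ are below $\rH$. Then \eqref{sandwich} forces $\theta=\thout$ just inside $\rH$, where the spheres are future trapped. $\Box$

\medskip
Thus, when the spread of bounce times is small enough for the last statement to apply, inhomogeneity changes the lifetime by at most $\alpha_2-\alpha_1$. It remains to study \eqref{life}.

\section{The range of black hole lifetimes}\label{sec:life}

Below, $\sim$ means that the ratio tends to $1$ as $R_S/\ell\to\infty$ with the weight fixed.

\subsubsection{Sharp bounds}

\begin{theorem}\label{th:bounds}
For every weight and every $R_S>R_c$,
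\begin{equation}
\frac{2\rH^2}{3R_S}<T_w<\infty~.
\label{bounds}
\end{equation}
Neither bound can be improved:
\begin{itemize}
\item[(a)] At fixed mass, each value in \eqref{bounds} is attained by $w=\mu^{n/2}$ for exactly one real $n$.
\item[(b)] The weight $w=e^{-\mu/\ell}$ has $T_w\sim\frac23R_S$.
\item[(c)] For every positive continuous function $F$ on $[R_c,\infty)$ there is a weight with $T_w\geq F(R_S)$ for all $R_S>R_c$.
\end{itemize}
\end{theorem}

\pf The bounds are contained in Theorem~\ref{th:exact} and \eqref{Tmin}.

(a) Fix $T>T_{\min}$ and normalize the weight as $(\nu/R_S)^{n/2}$. As $n$ runs over $\mathbb R$, the first integral in $E(T,\rH)$ decreases continuously from $\infty$ to $0$, and the second increases continuously from $0$ to $\infty$. So $E(T,\rH)=0$ for exactly one $n$.

(b) Fix $k>1$ and put $T=\frac23kR_S$. On $[R_S/k,R_S]$ we have $\tau(\nu,\rH)\leq\frac23\sqrt k\,R_S$, and on $[R_S,X]$ we have $\tau(\nu,\rH)\leq\frac23R_S$. Hence
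\begin{equation}
E(T,\rH)\geq\tfrac23\ell R_S\Big[(k-\sqrt k)\big(e^{-R_S/k\ell}-e^{-R_S/\ell}\big)-2e^{-R_S/\ell}\Big]~.
\end{equation}
This is positive for large $R_S$, so $T_{\min}<T_w<\frac23kR_S$ eventually.

(c) Let $w$ be nondecreasing. The left side of \eqref{life} is at most $T_wR_Sw(R_S)$. On the right side keep only $\frac32R_S\leq\nu\leq2R_S$, where $\tau\geq\frac23\ell$ because $X>4R_S$. This gives $T_w\geq\frac23\ell\,w(\frac32R_S)/w(R_S)$. It suffices to take $w=e^h$, with $h'\geq0$ smooth, nondecreasing and such that $\frac12R\,h'(R)\geq\ln[3F(R)/2\ell]$ for $R\geq R_c$. $\Box$

\subsubsection{Lifetimes for all real $n$}

A positive measurable function $F$ is \emph{regularly varying} of index $q$ if $F(cx)/F(x)\to c^q$ as $x\to\infty$, for each $c>0$. We need three properties \cite[Secs.~1.5 and 1.8]{BGT}. The limit is locally uniform in $c$. For every $\delta>0$, Potter's bound $F(cx)\leq2c^{q-\delta}F(x)$ holds for $c\leq1$ once $cx$ is large enough. Finally, $F$ is asymptotic to a smooth function with $xF'/F\to q$.

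\begin{lemma}\label{lem:rv}
Suppose that $W(\mu)=\int_0^\mu w$ is finite and regularly varying of index $q/2$, with $q>1$. Then
\begin{equation}
T_w\sim C_q\,\ell\,\frac{W(R_S^3/\ell^2)}{W(R_S)}~,\qquad C_q=\frac23\,{\rm B}\Big(\frac{q-1}{2},\frac12\Big)~,
\label{rv}
\end{equation}
where ${\rm B}$ is Euler's beta function.
\end{lemma}

\pf We have $\tau(\nu,\rH)=\frac23\ell\sqrt{X/\nu-1}$. After integrating by parts and setting $\nu=Xy$, the right side of \eqref{life} is
\begin{equation}
-2T_{\min}W(R_S)+\frac{2\ell}{3}\int_{R_S/X}^1\frac{W(Xy)\,\dd y}{y^{3/2}(1-y)^{1/2}}~.
\end{equation}
Potter's bound with $\delta<(q-1)/2$ allows dominated convergence, so the second term is asymptotic to $C_q\ell W(X)\sim C_q\ell W(R_S^3/\ell^2)$. The ratio $W(R_S^3/\ell^2)/W(R_S)$ is regularly varying of index $q>1$, so the first term is negligible.

The left side of \eqref{life} is at most $T_wW(R_S)$, which shows that $T_w/R_S\to\infty$. For $0<\eta<1$ it is at least $(T_w-\frac23R_S\eta^{-1/2})[W(R_S)-W(\eta R_S)]$. Since $W(\eta R_S)/W(R_S)\to\eta^{q/2}$ and $\eta$ is arbitrary, it is asymptotic to $T_wW(R_S)$. $\Box$

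\begin{theorem}\label{th:power}
For $w=\mu^{n/2}$ with $n\in\mathbb R$,
\begin{equation}
T_w\sim\begin{cases}
C_{n+2}\,R_S^{n+2}/\ell^{n+1}~,& n>-1~,\\[2pt]
\frac43R_S\ln(R_S/\ell)~,& n=-1~,\\[2pt]
\frac23k_nR_S~,& n<-1~,
\end{cases}
\label{powers}
\end{equation}
where $k_n>1$ is the unique root of
\begin{equation}
\int_1^{k}z^{-n-3}(k-z)\,\dd z=\frac{2}{|n+1|}~.
\label{kn}
\end{equation}
Every number in $(1,\infty)$ equals $k_n$ for some $n<-1$.
\end{theorem}

\pf For $n>-1$, apply Lemma~\ref{lem:rv} with $q=n+2$. For the other cases, put $\nu=R_Sx$, $T_w=\frac23k\sqrt{\rH^3/R_S}\sim\frac23kR_S$ and $\epsilon=R_S/X\sim\ell^2/R_S^2$. Equation \eqref{life} becomes
\begin{equation}
\int_0^1x^{n/2}\Big[k-\sqrt{x^{-1}-\epsilon}\,\Big]_+\dd x=2\int_1^{1/\epsilon}x^{n/2}\sqrt{x^{-1}-\epsilon}\;\dd x~.
\end{equation}
For $n=-1$ the right side is $2\ln(1/\epsilon)+O(1)$. The left side is at most $2k$, and for $k\geq1$ it is at least $2k-2-2\ln k$. Hence $k\sim2\ln(R_S/\ell)$.

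For $n<-1$ the right side tends to $4/|n+1|$. The left side is nondecreasing in $k$. At fixed $k\geq1$, the substitution $x=z^{-2}$ shows that it tends to twice the integral in \eqref{kn}. That integral increases strictly from $0$ to $\infty$ with $k$, so $k\to k_n$. At fixed $k>1$, the difference between the two sides of \eqref{kn} is continuous in $n$. It tends to $+\infty$ as $n\to-\infty$ and to $-\infty$ as $n\uparrow-1$, which proves the last claim. $\Box$

\medskip
For even $n\geq0$ and for $n=1$, \eqref{powers} confirms the estimates of \cite{Fazzini}. Negative $n$ does shorten the lifetime, but the exponent follows $n+2$ only down to $n=-1$ and then stays equal to $1$. For example, $n=-3$ gives $T_w\sim\frac23(1+\sqrt2)R_S$.

\subsubsection{Prescribed lifetimes}

Formula \eqref{rv} can be inverted.

\begin{theorem}\label{th:prescribed}
Let $F$ be regularly varying of index $q>1$, and let $\mu_*>0$. There is a weight, equal to $1$ on $(0,\mu_*]$, such that $T_w\sim F(R_S)$.
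\end{theorem}

\pf We may assume that $F$ is smooth and $xF'/F\to q$. For large $s$ put $g(s)=\ln[F(\ell e^s)/(C_q\ell)]$, so that $g\to\infty$ and $g'\to q$. Choose $s_0>0$ with $\ell e^{3s_0}\geq\mu_*$. Keeping $g$ unchanged for large $s$, extend it to a smooth function on $\mathbb R$ with $g'>0$ and $g(s)=2s$ for $s\leq s_0$. Define
\begin{equation}
h(s)=\sum_{j\geq1}g(3^{-j}s)~,\qquad W(\ell e^s)=\ell e^{h(s)}~.
\end{equation}
On a bounded set all but finitely many terms equal $2\cdot3^{-j}s$. So $h$ is smooth, $h'>0$, and $h(s)=s$ for $s\leq3s_0$. Thus $w=W'$ is a weight, equal to $1$ on $(0,\mu_*]$.

Since $g'$ is bounded, $h'(s)\to q\sum_{j\geq1}3^{-j}=q/2$, and $W$ is regularly varying of index $q/2$. Finally, $h(3s)-h(s)=g(s)$, so the right side of \eqref{rv} equals $F(R_S)$ for large $R_S$. $\Box$

\medskip
For instance, $\kappa\ell(R_S/\ell)^q\ln^p(R_S/\ell)$ is the asymptotic lifetime of some integral form for every $\kappa>0$, $q>1$ and $p\in\mathbb R$. That form can agree with the one of \cite{HKSW2} below any chosen mass.

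\section{Selection by the classical limit}\label{sec:select}

The weight depends on the mass and not on the radius. The function that governs a shock at planckian curvature therefore also governs shocks at arbitrarily low curvature.

Consider a shock between collapsing states with inner mass $\mu_1$ and outer mass $\mu_2>\mu_1$. By \eqref{vmu}, its velocity is $\dot L=-\int_{\mu_1}^{\mu_2}w\,\dd\nu\big/\int_{\mu_1}^{\mu_2}(w/u)\,\dd\nu$. As $L\to\infty$ at fixed masses,
\begin{equation}
-\sqrt L\,\dot L\;\to\;\sigma_w(\mu_1,\mu_2)=\frac{\int_{\mu_1}^{\mu_2}w\,\dd\nu}{\int_{\mu_1}^{\mu_2}w\,\nu^{-1/2}\dd\nu}~.
\label{sigma}
\end{equation}
The same expression results from setting $\ell=0$ in $u$, so we call $\sigma_w$ the \emph{classical shock law}.

The metrics induced on a shock from its two sides are $[(\dot L-\lambda_\pm)^2-1]\dd t^2+L^2\dd\Omega^2$. For $\lambda_+\neq\lambda_-$ they agree if and only if $\dot L=\frac12(\lambda_++\lambda_-)$ \cite{HM,LQ}. In the limit \eqref{sigma} this is the criterion of Husain and Mehmood \cite{HM},
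\begin{equation}
\sigma_w(\mu_1,\mu_2)=\tfrac12\big(\sqrt{\mu_1}+\sqrt{\mu_2}\big)~.
\label{HM}
\end{equation}
One may also impose it only for macroscopic masses:
\begin{equation}
\lim_{c\to\infty}c^{-1/2}\sigma_w(c\mu_1,c\mu_2)=\tfrac12\big(\sqrt{\mu_1}+\sqrt{\mu_2}\big)~.
\label{HMweak}
\end{equation}

\begin{theorem}\label{th:select}
(a) The classical shock law determines $w$ up to a constant factor, and hence determines the entropy solution of every star through the bounce. Condition \eqref{HM} holds for all $\mu_1<\mu_2$ if and only if $w$ is constant, in which case
\begin{equation}
T_w=\frac{2\pi R_S^2}{3\ell}-\frac43R_S+O(\ell)~.
\label{T0}
\end{equation}

(b) If $w$ is integrable at $0$ and \eqref{HMweak} holds for all $\mu_1<\mu_2$, then $T_w$ is regularly varying of index $2$. In particular $T_w=\ell(R_S/\ell)^{2+o(1)}$. Every regularly varying function of index $2$ is asymptotic to the lifetime of such a weight.

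(c) For every weight, the induced metric on the shock of Theorem~\ref{th:exact} is discontinuous wherever $L^3\geq2\ell^2R_S$. The shock is spacelike in the exterior metric all the way from the inner to the outer horizon.
\end{theorem}

\pf (a) Write $m_{ij}=1/\sigma_w(\mu_i,\mu_j)$. This is the mean of $\nu^{-1/2}$ over $[\mu_i,\mu_j]$ with respect to $\dd W$. For $\mu_1<\mu_2<\mu_3$ we have $m_{12}>m_{23}$, and $m_{13}$ is a convex combination of the two. Solving for the coefficient gives
\begin{equation}
\frac{W(\mu_2)-W(\mu_1)}{W(\mu_3)-W(\mu_1)}=\frac{m_{13}-m_{23}}{m_{12}-m_{23}}~.
\label{three}
\end{equation}
So $\sigma_w$ fixes $W$ up to an affine transformation. A constant weight satisfies \eqref{HM}, and is therefore the only one that does. To obtain \eqref{T0}, put $L=\rH$ in \eqref{closed}. Since $T_w\sim2\pi R_S^2/3\ell$ by Theorem~\ref{th:power}, we have $\thin(T_w)=\pi+O(\ell^2/R_S^2)$. Moreover $\thout(\rH)=\ell/R_S+O(\ell^3/R_S^3)$, and \eqref{T0} follows.

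(b) Take $W(\mu)=\int_0^\mu w$ and apply \eqref{three} to the masses $c\mu_i$. By \eqref{HMweak}, the right side tends to its value for a constant weight, which is $(\mu_2-\mu_1)/(\mu_3-\mu_1)$. With $D(x)=W(2x)-W(x)$, this yields
\begin{equation}
\frac{W(\beta x)-W(x)}{D(x)}\to\beta-1\qquad(x\to\infty)
\label{incr}
\end{equation}
for each $\beta>1$. Taking $\beta=4$ shows that $D(2x)/D(x)\to2$. Hence there is $x_0$ such that $D(x/2)\leq\frac23D(x)$ for $x\geq2x_0$, and $D(x)\to\infty$. Write
\begin{equation}
W(x)=W(2^{-N}x)+\sum_{j=1}^ND(2^{-j}x)~,\qquad 2^{-N}x\in[x_0,2x_0)~.
\end{equation}
Dominated convergence gives $W(x)/D(x)\to\sum_{j\geq1}2^{-j}=1$. Together with \eqref{incr}, this says that $W$ is regularly varying of index $1$, and Lemma~\ref{lem:rv} applies with $q=2$.

Conversely, for $q=2$ the function $W$ built in Theorem~\ref{th:prescribed} is regularly varying of index $1$. The measures $\dd W(c\nu)/W(c)$ then converge weakly, on compact intervals, to a multiple of Lebesgue measure. This gives \eqref{HMweak}.

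(c) On the shock, $\lambda_+=-u(R_S,L)$ and $\lambda_-=u(\mu_-,L)$, with $\mu_-<R_S$. For $L^3\geq2\ell^2R_S$ the function $u(\cdot,L)$ increases on $(0,R_S]$, so $\frac12(\lambda_++\lambda_-)<0<\dot L$. Between the horizons $\lambda_+\leq-1$, so $\dot L-\lambda_+>1$. $\Box$

\section{Astrophysical implications and relation with other models}

Without further input, the integral approach constrains the lifetime very weakly. At a given mass, Theorem~\ref{th:bounds} shows that its entire prediction is $T_{\min}<T_w<\infty$, where $T_{\min}\sim4GM/3$ is the time that the stellar surface would need to return freely from the bounce to $\rH$. The reason can be read from \eqref{life}: the lifetime depends on the weight at masses up to $R_S^3/\ell^2$, far above any mass present in the star. Explosions much earlier than $M^2$, suggested in \cite{Fazzini}, are realized within the class, but lifetimes growing more slowly than $M$ are not. By Theorem~\ref{th:prescribed}, neither the exponent nor the prefactor is protected.

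The global picture is much more rigid. For every weight and $t>\alpha_2$, \eqref{sandwich} shows that the solution is the collapsing vacuum outside $L(t-\alpha_1)$ and is expanding inside $L(t-\alpha_2)$. Both curves cross the outer horizon in finite time and reach arbitrarily large radii in the original asymptotic region. However slow the shock is, the vacuum ahead of these curves never becomes a white hole. The scenario raised in \cite{Fazzini}, in which long-lived members of the class lead to a second asymptotic region, therefore does not occur.

Theorem~\ref{th:select}(a) shows that choosing an integral form requires no planckian input. If the classical shocks are those of \cite{HM}, the effective conservation law must be that of \cite{HKSW2}, and the lifetime is \eqref{T0}. Under the weaker hypotheses of part (b), the exponent $2$ survives while the prefactor does not.

This selection is conditional on the classical criterion, which has itself been questioned \cite{FM}, and part (c) shows its limits. No conservation law keeps the induced metric continuous after the bounce, so the source term in the equation of \cite{LQ} cannot be removed by passing to another integral form. Likewise, demanding a subluminal shock excludes every member of the class, the long-lived ones included. If these requirements are adopted, one has to leave the class, for example through the junction conditions of \cite{SZ,BF}.

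Our results concern marginally bound dust and conservation laws with no source and no explicit time dependence. We have not characterized every function $T_w(R_S)$ that can occur, only its sharp bounds and the classes in Theorems~\ref{th:power} and~\ref{th:prescribed}. Beyond the marginally bound case the equations form a system \cite{CFW}, the scalar comparison principle is no longer available, and the corresponding classification remains open.

\end{document}
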